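\documentclass[aps,preprint,amsmath,amssymb]{revtex4}
\newcommand{\I}{\mathrm{i}}
\renewcommand{\Re}{\mathop{\rm Re}}
\renewcommand{\Im}{\mathop{\rm Im}}

\begin{document}

\title{Moduli symmetric mixing matrices for four, five and more generations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine all unitary matrices with $|V_{ij}|=|V_{ji}|$ for four and five
generations. For $n=4$, such a matrix can be rephased either to a symmetric
matrix or to one with two doubly degenerate eigenvalues. For $n=5$ a new
ten-parameter family appears, and we parametrize it algebraically by rephasing
invariants. For every $n\geq4$, a recursive construction gives an open set of
symmetric moduli which belong to a unitary matrix but to no symmetric unitary
matrix.
\end{abstract}

\maketitle

\section{Introduction}

A flavour mixing matrix for $n$ generations has $(n-1)^2$ physical parameters.
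A natural way to reduce this number is to require moduli symmetry,
$|V_{ij}|=|V_{ji}|$. The condition has been studied for quarks~\cite{BP,CG} and
leptons~\cite{HR}, although the measured quark matrix does not obey it exactly.
It also expresses the time reversal symmetry of transition probabilities in
quantum walks~\cite{Lu,BT}.

Branco and Parada~\cite{BP} showed that for $n=3$ a moduli symmetric matrix can
be rephased to a symmetric one, and that this fails for more generations (see
also Ref.~\cite{HR}). Degenerate eigenvalues are another known source of moduli
symmetry~\cite{CG,CGSM}. Chaturvedi, Gupta, S\'anchez-Col\'on and
Mukunda~\cite{CGSM} wrote the constraints for $n=4$ in a recursive
parametrization and singled out a family with four angles and two phases.
Here we solve the constraints completely for $n=4$ and $n=5$, including
matrices with vanishing elements. We also show that for every $n\geq4$ the
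symmetric matrices miss a family with as many parameters as their own.

Section~\ref{rel} derives the relations on which the analysis rests. The cases
$n=4$ and $n=5$ are solved in Secs.~\ref{four} and \ref{five}, and arbitrary
$n$ is treated in Sec.~\ref{rec}. In Sec.~\ref{comp} we express the $n=4$
result in the variables of Ref.~\cite{CGSM}. Section~\ref{concl} concludes.

\section{\label{rel}Relations for moduli symmetric $U(n)$ matrices}

A rephasing is a map $V\to DVD'$ with $D,D'$ diagonal and unitary. Parameters
are always counted modulo rephasing. We call $V$ \emph{symmetrizable} if it can
be rephased to a symmetric matrix. Such matrices have
$n(n+1)/2-n=n(n-1)/2$ parameters.

Let $V\in U(n)$ be moduli symmetric. Two indices $i\neq j$ are \emph{linked},
or \emph{neighbours}, if $V_{ij}\neq0$. Moduli symmetry means that
\begin{equation}
(V^\dagger)_{ij}=R_{ij}V_{ij},\qquad R_{ij}=R_{ji},\quad |R_{ij}|=1
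\qquad(i\neq j).
\label{R}
\end{equation}
For unlinked pairs the phase $R_{ij}$ is chosen arbitrarily, and we put
$R_{ii}=0$. Define
\begin{equation}
J_{ijk}=V_{ij}V_{jk}V_{ki}-V_{ji}V_{kj}V_{ik}.
\end{equation}
This tensor is totally antisymmetric, and vanishes unless $i,j,k$ are pairwise
linked. Under a rephasing with $DD'={\rm diag}(d_i)$,
\begin{equation}
R_{ij}\to R_{ij}/d_id_j,\qquad J_{ijk}\to d_id_jd_kJ_{ijk}.
\end{equation}
Expand $V_{ij}(V^\dagger V)_{ji}-V_{ji}(VV^\dagger)_{ij}=0$ as a sum over an
intermediate index $k$. The terms $k=i,j$ cancel, and the others give
\begin{equation}
\sum_kJ_{ijk}R_{jk}=0\qquad\hbox{for all }i,j.
\label{main}
\end{equation}
For $n=3$ this says $J_{123}=0$, which is the argument of Refs.~\cite{BP,HR}.

\subsection{\label{sym}Symmetrizable matrices}

Call a closed path of links \emph{flat} if the product of the $V_{ij}$ along it
is the same in both directions. A triangle of links is flat exactly when
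$J_{ijk}=0$. If $V$ is symmetrizable, all closed paths are flat. Conversely, if
they are all flat, then $V_{ij}/V_{ji}=d_j^2/d_i^2$ on every link for some
phases $d_i$, and $DVD^\dagger$ is symmetric for $D={\rm diag}(d_i)$. This is
the usual gauge argument on a graph (compare Ref.~\cite{BT}).

For unlinked $i,j$, unitarity gives
$\sum_kV_{ik}V_{kj}R_{kj}=\sum_kV_{jk}V_{ki}R_{kj}=0$, where $k$ runs over
their common neighbours. Hence:

\smallskip\noindent
(N) \emph{Two unlinked indices $i,j$ cannot have exactly one common neighbour.
If they have exactly two, $k$ and $l$, the quadrilateral $ikjl$ is flat.}
\smallskip

It follows that \emph{for $n\leq5$, $V$ is symmetrizable if and only if $J=0$.}
Indeed, let $J=0$. It is enough to test cycles without chords. A chordless
pentagon is excluded by (N). A chordless quadrilateral is flat by (N), unless
the fifth index is linked to all its corners. In that case it is composed of
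four flat triangles.

\subsection{\label{two}Matrices with two eigenvalues}

Up to an overall phase, a unitary matrix with at most two distinct eigenvalues
has the form
\begin{equation}
V=\cos\phi+\I\sin\phi\,E,\qquad E=E^\dagger,\quad E^2=1.
\label{E}
\end{equation}
It is moduli symmetric, with $R_{ij}=-1$ and
$J_{ijk}=2\sin^3\!\phi\,\Im(E_{ij}E_{jk}E_{ki})$.

Conversely, \emph{if all pairs are linked and $R_{ij}=d_id_j$ for some phases
$d_i$, then $V$ can be rephased to the form (\ref{E}).} To see this, rephase so
that $R_{ij}=-1$. Then $V+V^\dagger$ is diagonal. It commutes with $V$, and all
pairs are linked, so it is a scalar $2\cos\phi$. Thus $V-\cos\phi$ is
anti-Hermitian with square $-\sin^2\phi$.

\section{\label{four}General solution for $n=4$}

\noindent{\bf Theorem 1.} \emph{A matrix in $U(4)$ is moduli symmetric if and
only if it can be rephased to a symmetric matrix or to the form (\ref{E}) with
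${\rm tr}\,E=0$.}
\smallskip

Only necessity needs proof, and we may assume $J\neq0$. For distinct $i,j,k,l$,
Eq.~(\ref{main}) and its partner with $i\leftrightarrow j$ read
\begin{equation}
J_{ijk}R_{jk}+J_{ijl}R_{jl}=0,\qquad J_{ijk}R_{ik}+J_{ijl}R_{il}=0.
\label{pair}
\end{equation}
The four independent components of $J$ therefore have equal moduli. None of
them vanishes, all pairs are linked, and $R_{ik}R_{jl}=R_{il}R_{jk}$. Choose
phases $d_i$ with $R_{ij}=d_id_j$ for the pairs $12,13,23,14$. The last
relation extends this to $24$ and $34$, so Sec.~\ref{two} gives the form
(\ref{E}). If ${\rm tr}\,E\neq0$, then $E=\pm1$ or $E=\pm(1-2vv^\dagger)$, and
$J$ would vanish. This proves the theorem.

The second family has $8+1-3=6$ parameters: eight in $E$ and one in $\phi$,
less three for conjugation by phases. It is thus as large as the symmetric
family. The plaquettes $V_{13}V_{24}V_{14}^*V_{23}^*$ and
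$V_{31}V_{42}V_{41}^*V_{32}^*$ are equal in the symmetric family and complex
conjugate in the second.

\section{\label{five}General solution for $n=5$}

\noindent{\bf Theorem 2.} \emph{A matrix in $U(5)$ is moduli symmetric if and
only if, after rephasing and relabelling the generations, it is one of the
following:}
\begin{itemize}
\item[(a)] \emph{a symmetric matrix;}
\item[(b)] \emph{a matrix of the form (\ref{E});}
\item[(c)] \emph{$(O\oplus\Omega)\Sigma(O\oplus\Omega)^\dagger$, where
$O\in O(3)$, $\Omega\in U(2)$, and $\Sigma$ is a symmetric unitary matrix whose
off-diagonal elements vanish except for real $\Sigma_{14}=\Sigma_{41}$ and
$\Sigma_{25}=\Sigma_{52}$;}
\item[(d)] \emph{a matrix given by Eq.~(\ref{W}) below.}
\end{itemize}
\emph{Family (a) has ten parameters, and (b) and (c) have at most nine. The
rephasing classes in (d) correspond one to one to the points of a nonempty open
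subset of $\mathbb R^{10}$, and none of them belongs to (a), (b) or (c).}
\smallskip

We first construct family (d) and then prove that the list is complete.

\subsection{\label{par}Parametrization of the new family}

The parameters are two complex numbers $x_4,x_5$ and six real numbers
$b_{jk}=-b_{kj}$ $(1\leq j<k\leq4)$. The matrix is obtained in four steps.

\begin{itemize}
\item Put $(x_1,x_2,x_3)=(-1,1,0)$ and $x_{ij}=x_i-x_j$. We require the five
points to be distinct, with no four concyclic (lines count as circles). The
$4\times5$ matrix $L$ with columns $(1,\Re x_k,\Im x_k,|x_k|^2)^T$ then has no
vanishing maximal minor. Its kernel is spanned by a real vector $c$ with all
$c_k\neq0$:
\begin{equation}
\sum_kc_k=\sum_kc_kx_k=\sum_kc_k|x_k|^2=0.
\label{c}
\end{equation}

\item For $\{j,k,l,m\}=\{1,2,3,4\}$ define
\begin{equation}
\tau_m=1-b_{jk}b_{kl}-b_{kl}b_{lj}-b_{lj}b_{jk},\qquad
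w_m=(\tau_1\tau_2\tau_3\tau_4)^{1/3}/\tau_m ,
\label{tau}
\end{equation}
with the real cube root. We require $\tau_m\neq0$ and $c_5c_mw_m>0$. The $w_m$
are the unique real solution of $w_jw_kw_l=\tau_m$. Let $A$ be the Hermitian
matrix with zero diagonal and
\begin{equation}
A_{j5}=a_j=\sqrt{c_5c_jw_j},\qquad
A_{jk}=\frac{c_5c_jc_k}{a_ja_k}(1+\I b_{jk})\qquad(j\neq k\leq4).
\label{A}
\end{equation}
For all distinct $i,j,k\leq5$ it satisfies
\begin{equation}
\Re(A_{ij}A_{jk}A_{ki})=c_ic_jc_k.
\label{tri}
\end{equation}

\item Solve the linear equations
\begin{equation}
s_j+s_k=b_{jk}(1/w_k-1/w_j)\qquad(j\neq k\leq4).
\label{s}
\end{equation}
Put $z^0_{jk}=b_{jk}/w_j+s_j$ for $j\neq k\leq4$, and let the other elements of
the $5\times5$ matrix $z^0$ vanish. By Eq.~(\ref{s}), $z^0$ is antisymmetric.
Put $z_{ik}=z^0_{ik}+t_i-t_k$, with real $t_i$ chosen so that
\begin{equation}
\sum_kc_kz_{ik}|x_{ik}|^2=0\qquad(i=1,\ldots,5).
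\label{t}
\end{equation}

\item Finally set
\begin{equation}
W_{ij}=x_{ij}A_{ij}\quad(i\neq j),\qquad
W_{ii}=-\I\sum_kc_kz_{ik}x_{ik},\qquad V=W/\sqrt N,
\label{W}
\end{equation}
where $N=\sum_k|W_{1k}|^2$.
\end{itemize}

Rescaling $c$ changes $V$ only by a rephasing. The requirements on the
parameters are open conditions, and they can be met. For example, take
$x_4=2\I$, $x_5=\I$, $b_{12}=3$, $b_{23}=b_{24}=1$ and
$b_{13}=b_{14}=b_{34}=0$. Then $c=(1,1,-3,-1,2)$, $w=(1,2,-1,-1)$, $N=37$ and
\begin{equation}
W=\begin{pmatrix}
2-\I&-\sqrt2(1+3\I)&\sqrt3&1+2\I&-\sqrt2(1+\I)\\
\sqrt2(1-3\I)&\I&-\sqrt{3/2}\,(1+\I)&(\I-3)/\sqrt2&2-2\I\\
-\sqrt3&\sqrt{3/2}\,(1-\I)&2-3\I&-2\sqrt3\,\I&-\sqrt6\,\I\\
-1-2\I&-(1+3\I)/\sqrt2&2\sqrt3\,\I&-2-3\I&\sqrt2\,\I\\
\sqrt2(1+\I)&2\I-2&\sqrt6\,\I&-\sqrt2\,\I&-1-4\I
\end{pmatrix}.
\end{equation}

\subsection{\label{uni}Unitarity and rephasing invariants}

We first check that the two linear systems can be solved. Equation~(\ref{s}) is
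solvable exactly when the sum of its right hand sides over two complementary
pairs is the same for all three pairings. For the pairing $12,34$, this sum
times $w_1w_2w_3w_4$ is
\begin{equation}
b_{12}(\tau_2-\tau_1)+b_{34}(\tau_4-\tau_3)
=\sum_{j=1}^4\prod_{k\neq j}b_{jk},
\end{equation}
since the terms containing $b_{12}b_{34}$ cancel. The right side is invariant
under permutations of the indices, as required.

By Eq.~(\ref{c}), the system (\ref{t}) reads
\begin{equation}
\sum_k|x_{ik}|^2c_kt_k=\sum_kc_kz^0_{ik}|x_{ik}|^2.
\end{equation}
The symmetric matrix $(|x_{ik}|^2)$ equals $L^TQL$ with $Q$ invertible, so its
range is the hyperplane orthogonal to $c$. The right side lies in this
hyperplane because $z^0$ is antisymmetric. Hence $t$ exists.

Next we show that, for distinct $i,j,k$,
\begin{equation}
g_{ikj}\equiv\frac{A_{ik}A_{kj}}{c_kA_{ij}}=f_{ij}+\I(z_{ik}+z_{kj}),
\label{add}
\end{equation}
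with $f_{ij}$ independent of $k$. This relation is modelled on the addition
formula for the elements of the elliptic Calogero--Moser Lax matrix~\cite{Kr},
but it can be verified directly. It suffices to do so for $z^0$, since
$t_i-t_j$ can be absorbed in $f_{ij}$. For distinct $j,k,l\leq4$,
Eq.~(\ref{A}) and $w_jw_kw_l=\tau_m$ give
\begin{align}
g_{jk5}=g_{5kj}^*&=\frac{1+\I b_{jk}}{w_j}
=\frac1{w_j}-\I s_j+\I z^0_{jk},\\
g_{jkl}-g_{j5l}&=\frac{(1+\I b_{jk})(1+\I b_{kl})-\tau_m}{w_k(1+\I b_{jl})}
=\I\,\frac{b_{jk}+b_{kl}}{w_k}=\I(z^0_{jk}+z^0_{kl}).
\end{align}
These cover all cases of Eq.~(\ref{add}).

For $i\neq j$ we now have
\begin{equation}
\frac{(WW^\dagger)_{ij}}{A_{ij}}=W_{ii}x_{ji}^*+x_{ij}W_{jj}^*
+\sum_kc_kx_{ik}x_{jk}^*\,(f_{ij}+\I z_{ik}-\I z_{jk}).
\label{orth}
\end{equation}
The coefficient of $f_{ij}$ vanishes by Eq.~(\ref{c}). Write
$x_{jk}^*=x_{ji}^*+x_{ik}^*$ in the $z_{ik}$ term and
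$x_{ik}=x_{ij}+x_{jk}$ in the $z_{jk}$ term. By Eq.~(\ref{t}) these terms equal
$-W_{ii}x_{ji}^*$ and $-x_{ij}W_{jj}^*$. Thus $WW^\dagger$ is diagonal.

The substitution $x\to x^*$ preserves Eqs.~(\ref{c}) and (\ref{t}) and turns
$W$ into $-W^\dagger$, so $W^\dagger W$ is diagonal too. Since
$|W_{ij}|=|W_{ji}|$, the two diagonal matrices coincide, and hence they commute
with $W$. All pairs are linked, so they equal the scalar $N$. Therefore $V$ is
unitary and moduli symmetric.

No other choice of the $W_{ii}$ makes $WW^\dagger$ diagonal. By
Eq.~(\ref{orth}), the difference $h_i$ of two choices obeys
$h_ix_{ij}^*=x_{ij}h_j^*$. If $h\neq0$, all $|h_i|$ are equal and
$x_{ij}/x_{ij}^*=h_ih_j/|h_1|^2$. All cross ratios of the $x_i$ are then real,
which was excluded. In particular $V$ does not depend on the choice of $t$.

Equation~(\ref{tri}) gives
$J_{ijk}=2N^{-3/2}c_ic_jc_k\,x_{ij}x_{jk}x_{ki}$, and so
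\begin{equation}
\frac{J_{ijk}J_{ilm}}{J_{ijl}J_{ikm}}=\frac{x_{jk}x_{lm}}{x_{jl}x_{km}},
\qquad
\frac{2V_{5j}V_{jk}V_{k5}}{J_{5jk}}=1+\I b_{jk}.
\end{equation}
The left sides are rephasing invariants, and the cross ratios determine $x_4$
and $x_5$. Different parameters thus give different rephasing classes.
Families (a) and (c) have a vanishing component of $J$, so they do not meet
(d). Family (b) has $R_{ik}R_{jl}=R_{il}R_{jk}$. In (d) we have
$R_{ij}=-x_{ij}^*/x_{ij}$, and this relation would again make the cross ratios
real.

\subsection{Completeness when no component of $J$ vanishes}

Let $V\in U(5)$ be moduli symmetric, with $J_{ijk}\neq0$ for all distinct
$i,j,k$. Suppose that $V$ is not in family (b). We show that it is in (d).

Write $J_{ijk}=\frac12\sum_{l,m}\epsilon_{ijklm}K_{lm}$ and
$R_j=\sum_kR_{jk}e_k$, where $e_k$ is the standard basis. Equation~(\ref{main})
says that $K\wedge e_j\wedge R_j=0$ for each $j$. The bivector $K$ has rank two
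or four, so it lies in $\Lambda^2H$ for some hyperplane $H$. Choose
$e_j\notin H$ and write $R_j=\lambda e_j+r$ with $r\in H$. Then $r\neq0$ and
$K\wedge r=0$, so $K=r\wedge r'$. Its dual $J$ is decomposable as well:
$J_{ijk}=\det(u_i,u_j,u_k)$ with $u_i\in\mathbb C^3$.

The $u_i$ define five points of the projective plane, no three collinear. Such
points lie on a smooth conic. In suitable coordinates $u_i=g_i(1,x_i,x_i^2)$,
with $g_i\neq0$ and distinct $x_i\in\mathbb C$, and
\begin{equation}
J_{ijk}=g_ig_jg_k\,x_{ij}x_{jk}x_{ki}.
\label{conic}
\end{equation}
The coordinate $x$ may be changed by any M\"obius map that keeps the five
points finite. Put $Z_{jk}=x_{jk}R_{jk}$. Equation~(\ref{main}) becomes
$\sum_kZ_{jk}g_k(x_k-x_i)=0$ for all $i\neq j$, whence
\begin{equation}
\sum_kZ_{jk}g_k=\sum_kZ_{jk}g_kx_k=0.
\label{ker}
\end{equation}
The antisymmetric matrix $Z$ thus has rank two, so that
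$Z_{jk}Z_{l5}+Z_{kl}Z_{j5}+Z_{lj}Z_{k5}=0$. Dividing by $Z_{j5}Z_{k5}Z_{l5}$
shows that there are numbers $\eta_j$ with
\begin{equation}
\frac{Z_{jk}}{Z_{j5}Z_{k5}}=\eta_k-\eta_j,\qquad\hbox{while}\qquad
\frac{x_{jk}}{x_{j5}x_{k5}}=\xi_k-\xi_j,\quad\xi_j=\frac1{x_{j5}},
\end{equation}
for $j,k\leq4$. Since $|Z_{jk}|=|x_{jk}|$, the two quadruples $\xi_j$ and
$\eta_j$ are congruent in the plane. Hence $\eta_k-\eta_j$ equals either
$\lambda(\xi_k-\xi_j)$ throughout or $\lambda(\xi_k-\xi_j)^*$ throughout, with
$|\lambda|=1$. Accordingly
\begin{equation}
Z_{jk}=d_jd_k\,x_{jk}\qquad\hbox{or}\qquad Z_{jk}=d_jd_k\,x_{jk}^*
\qquad(j,k\leq5),
\end{equation}
where $d_5=\lambda^{-1/2}$ and the other phases $d_j$ are fixed by $Z_{j5}$.

The first alternative gives $R_{jk}=d_jd_k$, that is, family (b). So the second
holds. Moreover, the five points are not concyclic, since otherwise the $\xi_j$
would be collinear and the first alternative would hold too.

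Rephase so that $Z_{jk}=-x_{jk}^*$, which only changes the phases of the $g_k$.
By Eq.~(\ref{R}), $A_{jk}=V_{jk}/x_{jk}$ is Hermitian, and Eq.~(\ref{conic})
gives $2\Re(A_{ij}A_{jk}A_{ki})=g_ig_jg_k$. All ratios $g_i/g_j$ are therefore
real, and Eq.~(\ref{tri}) holds with a real vector $c$ proportional to $g$.
Equation~(\ref{ker}) now reduces to Eq.~(\ref{c}). The matrix $L$ has rank four
and all $c_k\neq0$, so no four of the points are concyclic. The M\"obius map
sending $x_1,x_2,x_3$ to $-1,1,0$ therefore keeps $x_4,x_5$ finite, and we may
use this coordinate from the start.

Conjugate by phases to make $a_j=A_{j5}$ positive, and put
$w_j=a_j^2/c_5c_j$. The equations (\ref{tri}) containing the index 5 give
Eq.~(\ref{A}) with real antisymmetric $b$. The other four give
$w_jw_kw_l=\tau_m$. Thus $V$ agrees with $W$ off the diagonal. By the
uniqueness shown in Sec.~\ref{uni}, $V=W$.

\subsection{Completeness when a component of $J$ vanishes}

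We need one observation. \emph{If $J\neq0$ but all components containing the
index $m$ vanish, then $m$ has no neighbours.} Indeed, Eq.~(\ref{pair}) then
holds for the other four indices. They are therefore pairwise linked, and none
of their triangles is flat. If $m$ had three neighbours, the triangle on them
would be composed of three flat triangles, which is impossible. If $m$ has one
or two neighbours, choose $k$ not linked to $m$. By (N), $m$ has two
neighbours $i,j$ and $mikj$ is flat. As $mij$ is flat, so is $ijk$, which is
again impossible.

Now let $J_{123}=0$. If $J=0$ we are in (a). If some index has no neighbours,
Theorem 1 puts $V$ in (a) or (b). Otherwise every index occurs in a nonzero
component of $J$, and we show that $V$ is in (c).

For distinct $i,j\leq3$, Eq.~(\ref{main}) gives Eq.~(\ref{pair}) with $k=4$,
$l=5$. So $J_{ij4}$ and $J_{ij5}$ vanish together, and if they do not vanish,
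$R_{i4}/R_{i5}=R_{j4}/R_{j5}$. Suppose they vanished for two pairs, say $12$
and $13$. Then Eq.~(\ref{main}) with $(i,j)=(4,1)$ would give $J_{415}=0$, and
the index 1 would occur in no nonzero component. Hence $R_{k4}/R_{k5}$ is the
same for $k=1,2,3$, and we rephase so that $R_{k4}=R_{k5}$.

The relations (\ref{R}) between $\{1,2,3\}$ and $\{4,5\}$ are now preserved
under conjugation by $1\oplus\Omega$, for any $\Omega\in U(2)$. The conjugated
matrix $V'$ is moduli symmetric, because $|V'_{45}|=|V'_{54}|$ follows from the
norms of its fourth row and column. Choose $\Omega$ so that $V'_{15}=0$. Then
$J'_{15k}=J'_{123}=0$, and Eq.~(\ref{main}) gives $J'_{124}=J'_{134}=0$. The
index 1 still has a neighbour, since $|V'_{11}|=|V_{11}|<1$. The observation
above forces $J'=0$.

By Sec.~\ref{sym}, conjugation by phases turns $V'$ into a symmetric matrix
$S$, and it leaves $R$ unchanged. Thus $S_{k\alpha}^*=R_{k4}S_{k\alpha}$ for
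$k\leq3$ and $\alpha=4,5$. Multiplying row $k$ and column $k$ by $R_{k4}^{1/2}$
makes these elements real. Up to rephasing, $V$ is therefore conjugate by some
$1\oplus\Omega$ to
\begin{equation}
S=\begin{pmatrix}C&B\\B^T&F\end{pmatrix},\qquad
C=C^T,\quad F=F^T,\quad B\ \hbox{real}.
\end{equation}
Here $CC^\dagger=C^\dagger C=1-BB^T$. So $\Re C$ and $\Im C$ commute, and an
$O(3)$ transformation diagonalizes $C$. The rows of $B$ then become three
mutually orthogonal vectors in $\mathbb R^2$. After a permutation and an $O(2)$
transformation, only $S_{14}$ and $S_{25}$ survive in $B$. If $B\neq0$, the
relation $CB+BF^\dagger=0$ makes $F$ diagonal. If $B=0$, the symmetric unitary
matrix $F$ can be diagonalized by $O(2)$. This is the form (c).

Conversely, a matrix (c) has a symmetric upper $3\times3$ block and mutually
adjoint off-diagonal blocks. Unitarity supplies $|V_{45}|=|V_{54}|$, so it is
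moduli symmetric.

It remains to count parameters. In (c) there are three in $O$, two in $\Omega$
modulo phases on the left, and five in $\Sigma$. One of the five is removed by
multiplying on both sides with ${\rm diag}(d,d,d,d^*,d^*)$, which leaves at most
nine. In (b) there are at most $12+1-4=9$ when the links connect all indices.
Otherwise $V$ splits into smaller blocks and has at most nine in any case. This
completes the proof of Theorem 2.

\section{\label{rec}Recursive construction for arbitrary $n$}

Write $P(V)=(|V_{ij}|^2)$. The symmetric doubly stochastic matrices form a
convex set $\mathcal B_n$ of dimension $n(n-1)/2$. Moduli do not in general
determine a unitary matrix~\cite{AMM}, so a nonsymmetrizable matrix might still
share its moduli with a symmetric one. The following result excludes this on an
open set.

\smallskip
\noindent{\bf Theorem 3.} \emph{For every $n\geq4$ there are a nonempty open
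set $\mathcal O\subset\mathcal B_n$ and a smooth map $p\mapsto V(p)\in U(n)$ on
$\mathcal O$ such that $P(V(p))=p$, while no symmetric unitary matrix $S$ has
$P(S)\in\mathcal O$.}
\smallskip

Call $V$ \emph{regular} if the differential of $P$ at $V$ has the maximal rank
$(n-1)^2$. This is vanishing defect in the sense of Ref.~\cite{TZ}. Call a unit
vector $u$ \emph{balanced} for $V$ if $|(V^\dagger u)_j|=|u_j|$ for all $j$,
and if the map
\begin{equation}
v\mapsto\big(|v_j|^2,\ |(V^\dagger v)_j|^2\big)_{j=1}^n
\label{bal}
\end{equation}
on the unit sphere has the maximal rank $2(n-1)$ at $u$. Call $V$ \emph{good}
if it is moduli symmetric, regular, and has a balanced vector. We construct
good matrices for $n=4$ and then add one generation at a time.

\subsection{The starting point $n=4$}

Take $V$ as in Eq.~(\ref{E}), with $0<\phi<\pi/2$ and ${\rm tr}\,E=0$, and a
unit vector $u$ with $Eu=u$. Assume that, for all $i\neq j$,
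\begin{equation}
\Im(E_{12}E_{23}E_{31})\neq0,\quad u_i\neq0,\quad E_{ii}\neq0,\quad
E_{ii}+E_{jj}\neq0,\quad\sum_kE_{kk}^{-1}\neq0.
\label{gen}
\end{equation}
The pairs $(E,u)$ form a connected real analytic manifold, so these conditions
hold on a dense set provided each holds somewhere. The first holds for
\begin{equation}
E_0=\frac{\I}{\sqrt3}\begin{pmatrix}
0&1&1&1\\-1&0&1&-1\\-1&-1&0&1\\-1&1&-1&0\end{pmatrix}.
\end{equation}
The second can clearly be met. The others hold for $E=(1-2vv^T)\oplus(-1)$ with
$v=(1,1,1)^T/\sqrt3$. We show that Eq.~(\ref{gen}) makes $V$ good. Good
matrices then occur arbitrarily close to $\I E_0$.

Since $J\neq0$, all components of $J$ and all elements of $V$ are nonzero
(Sec.~\ref{four}). A tangent vector annihilated by $dP$ has the form
$\I\,\theta\circ V$, where $\theta$ is real and $\circ$ is the elementwise
product. Split $\theta$ into symmetric and antisymmetric parts
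$\theta^s,\theta^a$, and define the Hermitian matrices
\begin{equation}
X=\theta^s\circ E,\qquad Y=\I\,\theta^a\circ E,\qquad
M=\cos\phi\,{\rm diag}(\theta_{ii})+\sin\phi\,Y.
\end{equation}
Unitarity to first order reads
$M-\I\sin\phi\,X=V^\dagger(M+\I\sin\phi\,X)V^\dagger$. Taking blocks with
respect to the eigenspaces of $E$, we obtain
\begin{equation}
XE=EX,\qquad ME+EM=2\cos\phi\,X.
\label{lin}
\end{equation}

For distinct $i,j,k,l$ put $T_k=E_{ik}E_{kj}E_{ji}$. The numbers $T_k,T_l$ are
not real. By $E^2=1$ their sum is $-(E_{ii}+E_{jj})|E_{ij}|^2$, which is real
and nonzero. They are therefore linearly independent over $\mathbb R$.

The imaginary part of $E_{ji}(XE-EX)_{ij}=0$ gives
$\theta^s_{ik}-\theta^s_{jk}=\theta^s_{il}-\theta^s_{jl}$. Hence
$\theta^s_{ij}=t_i+t_j$ for $i\neq j$ and some real $t_i$. After subtracting
this rephasing, $X$ is diagonal and commutes with $E$, so it is a scalar $\mu$,
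and $\theta_{ii}=\mu/E_{ii}$. Multiply the second equation (\ref{lin}) by $E$
and take the trace. This gives ${\rm tr}\,M=0$, that is,
$\mu\sum_kE_{kk}^{-1}=0$. Thus $\mu=0$ and $YE+EY=0$. Together with
$(E^2)_{ij}=0$, the last equation gives
\begin{equation}
(\theta^a_{ik}+\theta^a_{kj}+\theta^a_{ji})T_k
+(\theta^a_{il}+\theta^a_{lj}+\theta^a_{ji})T_l=0.
\end{equation}
Both brackets vanish, so $\theta^a_{ij}=t'_i-t'_j$. The kernel of $dP$ thus
consists of the seven rephasing directions, and $V$ is regular.

The eigenvector $u$ satisfies $|(V^\dagger u)_j|=|u_j|$. To find the rank of
the map (\ref{bal}), conjugate by phases so that all $u_j>0$. A vector in the
kernel has the form $\I y$, with $y$ and $e^{\I\phi}V^\dagger y$ real. Then
\begin{equation}
0=\Im(y^Te^{\I\phi}V^\dagger y)=\tfrac14\sin2\phi\,\|(1-E)y\|^2,
\end{equation}
so $Ey=y$. If $y$ were independent of $u$, this eigenspace would have a real
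basis and $E$ would be real, contrary to Eq.~(\ref{gen}). The rank is therefore
$7-1=6$, and $u$ is balanced.

\subsection{From $n$ to $n+1$}

Let $V\in U(n)$ be good, with balanced vector $u$. We show that there are good
matrices arbitrarily close to $V\oplus1$. We use the coset recursion of
Ref.~\cite{CM}, with the coset representative of Ref.~\cite{Ja}. For
$U\in U(n)$, a unit vector $v$ and $\kappa=\sqrt{1-\epsilon^2}$, let
\begin{equation}
\mathcal V(U,v,\epsilon)=
\begin{pmatrix}1-(1-\kappa)vv^\dagger&\epsilon v\\
-\epsilon v^\dagger&\kappa\end{pmatrix}
\begin{pmatrix}U&0\\0&1\end{pmatrix}\in U(n+1),
\end{equation}
and
\begin{equation}
\Phi_\epsilon(U,v)=
\big(|\mathcal V_{ij}|^2,\ |v_j|^2,\ |(U^\dagger v)_j|^2\big)_{i,j<n}.
\end{equation}
The differential of $\Phi_0$ at $(V,u)$ is block triangular, and it is onto
because $V$ is regular and $u$ is balanced. By the implicit function theorem
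there is a smooth curve $(U_\epsilon,v_\epsilon)$ through $(V,u)$ on which
$\Phi_\epsilon=\Phi_0(V,u)$ and the differential remains onto.

Put $V_\epsilon=\mathcal V(U_\epsilon,v_\epsilon,\epsilon)$. Its moduli are
symmetric for all pairs not containing the index $n$, and the row and column
norms give the remaining pairs. For small $\epsilon>0$, the components of
$(\epsilon,\Phi_\epsilon)$ are smooth functions of $P(\mathcal V)$. There are
$1+(n-1)^2+2(n-1)=n^2$ of them, with independent differentials. Hence
$V_\epsilon$ is regular.

We look for a balanced vector $\psi/\sqrt2$, where $\psi=(y,e^{\I\chi})$ and
$y\in\mathbb C^n$ is a unit vector. Impose the $2n-1$ equations
\begin{gather}
|y_j|^2=|(V_\epsilon^\dagger\psi)_j|^2=|u_j|^2\qquad(j<n),\\
\frac{|(V_\epsilon^\dagger\psi)_{n+1}|^2-1}{\epsilon}\equiv
2\kappa\Re(e^{-\I\chi}v_\epsilon^\dagger y)
+\epsilon\,(|v_\epsilon^\dagger y|^2-1)=0.
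\end{gather}
At $\epsilon=0$ they are solved by $y=u$, $\chi=\pi/2$. There the first
$2(n-1)$ equations do not involve $\chi$ and have full rank in $y$, while the
last has $\chi$-derivative $-2$. A solution of rank $2n-1$ therefore persists
for small $\epsilon>0$. The $n$th components of $\psi$ and
$V_\epsilon^\dagger\psi$ have equal moduli by unitarity. Allowing the modulus
of the last component to vary raises the rank of the map (\ref{bal}) to $2n$.
So $\psi/\sqrt2$ is balanced and $V_\epsilon$ is good.

\subsection{Absence of symmetric matrices}

By induction, there are good matrices arbitrarily close to
$V^{(0)}=\I E_0\oplus1_{n-4}$. No symmetric unitary $S$ has $P(S)=P(V^{(0)})$.
If one did, a rephasing $S\to DSD$ would make $S_{12}=S_{13}=S_{14}=1/\sqrt3$.
Orthogonality of the first row to the next three would then give
\begin{equation}
S_{23}+S_{24}=S_{23}+S_{34}=S_{24}+S_{34}=0,
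\end{equation}
so that $S_{23}=0$, a contradiction. The symmetric unitary matrices form a
compact set, so their image under $P$ misses an open neighbourhood of
$P(V^{(0)})$. Choose a good $V$ with $P(V)$ in this neighbourhood. Since $V$ is
regular, $P$ has a smooth right inverse near $P(V)$. Its restriction to
$\mathcal B_n$ proves Theorem 3.

Matrices of the form (\ref{E}) with all pairs linked have at most $n^2/2-n+2$
parameters, which is less than $n(n-1)/2$ for $n\geq5$. For these $n$, almost
every $p\in\mathcal O$ is therefore realized neither by a symmetric matrix nor
by a matrix with two eigenvalues.

\section{\label{comp}Comparison with the recursive parametrization}

We use the first form $V=A_4(\gamma)A_3(\beta)A_2(\alpha)$ of Ref.~\cite{CGSM},
with all components of the unit vectors $\alpha,\beta,\gamma$ nonzero. As
there, $\rho_j^2=|\gamma_1|^2+\cdots+|\gamma_j|^2$, and
$\delta_1,\delta_2,\delta_3$ are the arguments of
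$\alpha_1\alpha_2^*\beta_1^*\beta_2^*\beta_3$,
$\beta_2\beta_3^*\gamma_3^*\gamma_4$ and
$\beta_1\beta_2^*\gamma_1^*\gamma_2^*\gamma_3$. The conditions on the last row
and column are $|\alpha_2|=|\gamma_2|/\rho_2$ and
$|\beta_3|=|\gamma_3|/\rho_3$, as found in that paper. With these, multiplying
out the three factors gives
\begin{equation}
|V_{23}|=|q_1e^{\I\delta_3}+q_2+q_3e^{-\I\delta_2}|,\qquad
|V_{32}|=|-q_1e^{\I\delta_1}+q_2+q_3e^{-\I\delta_2}|,
\label{v23}
\end{equation}
where $q_1=|\beta_1\gamma_1|/\rho_2$,
$q_2=|\beta_2\gamma_2\gamma_3|/\rho_2\rho_3$ and
$q_3=|\gamma_2\gamma_3\gamma_4|/\rho_3^2$. The remaining condition is therefore
\begin{equation}
\cos\frac{\delta_1-\delta_3}2
\left[\frac{|\beta_2|}{\rho_2}\cos\frac{\delta_1+\delta_3}2
+\frac{|\gamma_4|}{\rho_3}
\cos\Big(\frac{\delta_1+\delta_3}2+\delta_2\Big)\right]=0.
\end{equation}
A factorization of this kind appears in Ref.~\cite{CGSM}, although the phase
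combinations we obtain differ from those printed in its arXiv version.

The component $J_{234}$ is a nonzero multiple of the difference of the two
complex numbers in Eq.~(\ref{v23}). The first factor thus vanishes exactly on
the symmetrizable matrices. By Theorem 1, every other solution can be rephased
to a matrix with two doubly degenerate eigenvalues.

\section{\label{concl}Conclusions}

Moduli symmetry leaves exactly six parameters for four generations and exactly
ten for five. In each case the symmetric matrices are accompanied by a second
family of the same dimension, given by Eq.~(\ref{E}) for $n=4$ and by
Eq.~(\ref{W}) for $n=5$. For every $n\geq4$, assuming $V=V^T$ loses an open set
of the allowed symmetric moduli. For $n\geq6$ we have not classified the
solutions, and we have not shown that $n(n-1)/2$ is also an upper bound on
their number of parameters.

\end{document}
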